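\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}

\title{Samuels' Inequality without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0\le\mu_1\le\dots\le\mu_n$, let $\delta>0$, and put
$D_i=\delta+\sum_{k\ge i}\mu_k$. We consider nonnegative random variables,
possibly dependent, that satisfy only $\EE[X_i\mid X_j,\ j\ne i]\le\mu_i$.
We prove that the infimum over this class is still given by Samuels' formula,
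\[
\inf\PP\Big(\sum_{i=1}^nX_i<\sum_{i=1}^n\mu_i+\delta\Big)
=\min_{1\le i\le n}\prod_{j=i}^n\Big(1-\frac{\mu_j}{D_i}\Big),
\]
whenever $\delta\le\mu_n/6$ or $\delta\ge C\mu_n$, where $C$ is an absolute
constant. The dimension and the means are arbitrary. The proof gives a
deterministic inequality behind the bound, and it does not use the independent
case.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$, numbers $0\le\mu_1\le\dots\le\mu_n$, and a threshold
$\lambda>\sum_i\mu_i$. Let $\mathcal C(\bm\mu)$ be the class of nonnegative
random vectors $(X_1,\dots,X_n)$ such that
\begin{equation}\label{eq.hyp}
\EE[X_i\mid X_j,\ j\ne i]\le\mu_i\quad\text{a.s.},\qquad 1\le i\le n.
\end{equation}
We study
\[
c_*(\bm\mu,\lambda):=\inf_{X\in\mathcal C(\bm\mu)}
\PP\Big(\sum_{i=1}^nX_i<\lambda\Big).
\]
Write
\[
\delta:=\lambda-\sum_{i=1}^n\mu_i,\qquad
D_i:=\delta+\sum_{k=i}^n\mu_k,\qquad
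q_i:=\prod_{j=i}^n\Big(1-\frac{\mu_j}{D_i}\Big).
\]
Ling \cite{Ling} proved Samuels' conjecture that the infimum over
\emph{independent} variables with means $\mu_i$ is $\min_iq_i$. We show that
independence can be dropped outside a bounded window of values of
$\delta/\mu_n$.

\begin{theorem}[Samuels' formula under conditional mean bounds]\label{thm.main}
There is an absolute constant $C\ge1$ with the following property. For every
$n$ and $\bm\mu$, if $\delta\le\mu_n/6$ or $\delta\ge C\mu_n$, then
\begin{equation}\label{eq.main}
c_*(\bm\mu,\lambda)=\min_{1\le i\le n}q_i,
\end{equation}
and the infimum is attained. Its value is $q_n=\delta/(\delta+\mu_n)$ in the
first range and $q_1=\prod_j(1-\mu_j/\lambda)$ in the second.
\end{theorem}

\begin{remark}
We expect \eqref{eq.main} to hold for every $\delta>0$, but we have not proved
it for $\mu_n/6<\delta<C\mu_n$. There we obtain only $c_*\ge1/7$. The constant
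$C$ comes from a compactness argument and is not computed.
\end{remark}

\begin{remark}
Laws in $\mathcal C(\bm\mu)$ need not be mixtures of product laws with means
$\mu_i$, even when \eqref{eq.hyp} holds with equality. Moreover, the theorem
becomes false if \eqref{eq.hyp} conditions only on $X_1,\dots,X_{i-1}$, or only
on proper subsets of the other variables. See Section~\ref{sec.sharp}.
\end{remark}

Feige's inequality extends in the same way.

\begin{corollary}[Feige's inequality without independence]\label{cor.feige}
Let $X\in\mathcal C(\bm\mu)$ with $\mu_n\le1$. If $0<\delta\le1/6$ or
$\delta\ge C$, then
\[
\PP\Big(\sum_iX_i<\sum_i\mu_i+\delta\Big)
\ge\min\Big\{\frac{\delta}{1+\delta},\,e^{-1}\Big\},
\]
and no larger bound holds for all $n$. For $1/6<\delta<C$ the probability is
at least $1/7$.
\end{corollary}

\subsection{Background and related work}

The independent problem goes back to Samuels \cite{Samuels}. Feige
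\cite{Feige} proved the dimension-free bound
$\min\{\delta/(1+\delta),1/13\}$ and predicted the constant $e^{-1}$. Using
the theorem of Vlassis and Thomas \cite{VT} on Gaffke's test, Nie and Wei
\cite{NW} settled the case of unit means and $\delta=1$, and Fu et al.\
\cite{Fu} settled unit means and $\delta\ge1$. Ling \cite{Ling} then proved
the full conjecture. Han and Nie \cite{HN} refined Ling's bound in terms of
the conditional mean of the sum below $\lambda$ and found the equality cases.
Chi, Sun and Wang \cite{CSW} solved the problem for identically distributed
variables. All these results assume independence. Garnett \cite{Garnett}
studied $k$-wise independence and showed, among other things, that pairwise
independence need not improve on Markov's inequality.

Condition \eqref{eq.hyp} with $\mu_i=1$ defines the \emph{co-valid
e-variables} of Ming, Ramdas, Shen, Wang and Waudby-Smith \cite{Ming}. They
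prove tail bounds for the elementary symmetric means of such variables and for
the products $\prod_i(1+t(X_i-1))$. These products are also our building
blocks. We know of no published version of Samuels' formula for this class.

The proofs in \cite{Ling,HN} delete or cap one variable at a time. They use
the fact that the resulting loss of mean is the same whatever the other
variables do, and this fails under \eqref{eq.hyp}. We instead construct
functions $g_j\ge0$, with $g_j$ not depending on $x_j$, such that
\[
\mathbf 1\Big\{\sum_jx_j<\lambda\Big\}
\ge\min_iq_i-\sum_j(x_j-\mu_j)g_j(x)
\qquad\text{for all }x\in[0,\lambda]^n.
\]
The construction is in the spirit of the Stein--Chen method \cite{Chen}. It
starts from two integrals that reduce, for binomial laws, to the two branches
of the solution of Stein's equation for a half-line.

\section{Proof of the main theorem}

\subsection{Preliminaries}

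Call $(g_1,\dots,g_n)$ \emph{admissible} if each $g_j$ is a nonnegative,
locally bounded Borel function of $u=(u_1,\dots,u_n)$ that does not depend on
$u_j$. Everything rests on the next two deterministic statements, proved in
Sections~\ref{sec.small} and~\ref{sec.large}.

\begin{theorem}[Pathwise bound, small excess]\label{thm.small}
Let $0<\delta\le1/6$ and $\cG=\{u\in[-1,\infty)^n:\sum_ju_j\ge\delta\}$. There
is an admissible family on $[-1,\infty)^n$ such that $\sum_ju_jg_j\ge\delta$
on $\cG$ and $\sum_ju_jg_j\ge-1$ off $\cG$.
\end{theorem}

\begin{theorem}[Pathwise bound, large excess]\label{thm.large}
There is an absolute constant $\eta\in(0,1)$ with the following property. Let
$p_1,\dots,p_n>0$, and suppose that $\delta:=1-\sum_jp_j$ and
$\beta:=\max_jp_j$ satisfy $\beta/\eta\le\delta\le\eta$. Put
\[
b_j:=\frac{p_j}{1-p_j},\qquad c:=\prod_j(1-p_j),\qquad
\cG:=\Big\{u\in\prod_j[-b_j,1]:\sum_j(1-p_j)u_j\ge\delta\Big\}.
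\]
There is an admissible family on $\prod_j[-b_j,1]$ such that
$\sum_ju_jg_j\ge c$ on $\cG$ and $\sum_ju_jg_j\ge c-1$ off $\cG$.
\end{theorem}

Both families are obtained by gluing. Let $u^{(j)}$ denote $u$ with its $j$th
coordinate replaced by $0$.

\begin{lemma}[Gluing]\label{lem.glue}
Let $\cG$ be either of the sets above. Let $(A_j)$ be admissible, and let
$B_j$ be a $[0,\infty]$-valued Borel function not depending on $u_j$. Set
$g_j:=\min\{A_j,B_j\}$ if $u^{(j)}\in\cG$, and $g_j:=A_j$ otherwise. Then
$(g_j)$ is admissible, and
\[
\sum_ju_jg_j\ge\sum_ju_jA_j\ \text{ off }\cG,\qquad
\sum_ju_jg_j\ge\sum_ju_j\min\{A_j,B_j\}\ \text{ on }\cG.
\]
\end{lemma}

\begin{proof}
We always have $\min\{A_j,B_j\}\le g_j\le A_j$, and $\cG$ is an increasing
set. If $u\notin\cG$ and $u_j>0$, then $u^{(j)}\notin\cG$, so $g_j=A_j$. If
$u\in\cG$ and $u_j<0$, then $u^{(j)}\in\cG$, so $g_j=\min\{A_j,B_j\}$. Both
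inequalities therefore hold term by term.
\end{proof}

We also use the function $\psi(x):=x-\log(1+x)$. The ratio
$\psi(x)/x^2=\int_0^1s(1+sx)^{-1}\dd s$ is decreasing on $(-1,\infty)$ and
equals $1/2$ at $0$.

\subsection{Taking expectations}

Let $X\in\mathcal C(\bm\mu)$ and $F:=\PP(\sum_iX_i<\lambda)$. Replacing each
$X_i$ by $\min\{X_i,\lambda\}$ preserves $F$, and it preserves \eqref{eq.hyp}
by the tower property. Variables with $\mu_i=0$ vanish and can be discarded.
If $u_j$ is a positive multiple of $X_j-\mu_j$ and $(g_j)$ is admissible, then
conditioning on the other variables gives
\begin{equation}\label{eq.expect}
\EE\sum_ju_jg_j(u)\le0.
\end{equation}

Suppose that $m\ge\mu_n$ and $\delta\le m/6$. Apply Theorem~\ref{thm.small},
with $\delta/m$ in place of $\delta$, to $u_j=(X_j-\mu_j)/m$. By
\eqref{eq.expect}, $(1-F)\delta/m-F\le0$, that is,
\begin{equation}\label{eq.smallF}
F\ge\frac{\delta}{\delta+m}.
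\end{equation}
For $m=\mu_n$ this says $F\ge q_n$.

Next let $C:=\eta^{-2}$ and $\delta\ge C\mu_n$. Rescale so that $\lambda=1$.
Then $\delta':=\mu_n/\eta\le\eta\delta\le\min\{\eta,\delta\}$. Append
Bernoulli variables, independent of each other and of $X$, whose means lie in
$(0,\mu_n]$ and add up to $\delta-\delta'$. Let $(p_j)$ list the $\mu_i$
followed by the new means. The enlarged vector satisfies \eqref{eq.hyp} with
bounds $p_j$, and Theorem~\ref{thm.large} applies with $\delta'$ in place of
$\delta$. Take $u_j=(X_j-p_j)/(1-p_j)$. Then $u\notin\cG$ exactly when the
enlarged sum is less than $1$. By \eqref{eq.expect},
\[
F\prod_{j>n}(1-p_j)=\PP(u\notin\cG)\ge\prod_j(1-p_j).
\]
Hence $F\ge q_1$.

\subsection{Sharpness}\label{sec.sharp}

Samuels' examples belong to $\mathcal C(\bm\mu)$. For a given $i$, take
$X_j=\mu_j$ for $j<i$, and take independent $X_j\in\{0,D_i\}$ with means
$\mu_j$ for $j\ge i$. Then $F=q_i$. Thus $c_*\le\min_iq_i$, and together with
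the lower bounds above this proves Theorem~\ref{thm.main}.

For Corollary~\ref{cor.feige}, use \eqref{eq.smallF} with $m=1$, monotonicity
of the probability in $\delta$, and the estimate
$q_1\ge\exp(-\sum_j\mu_j/(\lambda-\mu_j))\ge e^{-1}$ for $\delta\ge1$. The
examples with unit means and $i=n$, or with $i=1$ and $n\to\infty$, give
optimality.

Three examples clarify the hypothesis. Assume that all $\mu_i>0$.
\begin{enumerate}
\item Consider the eight points $(u,v)\in\{\pm\frac12,\pm1\}^2$ that satisfy
$|u|\ne|v|$ if both coordinates are negative, and $|u|=|v|$ otherwise. Give
them masses proportional to $1/|uv|$. Then $(1+u,1+v)$ satisfies
\eqref{eq.hyp} with equality and $\mu_i=1$. The support contains no set
$\{-b,a\}\times\{-b',a'\}$ with $a,a',b,b'>0$. So this law is not a mixture of
product laws with unit means.
\item As long as all earlier variables vanish, let $X_k$ take the values $0$
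and $\delta+\mu_1+\dots+\mu_k$ with conditional mean $\mu_k$. Otherwise let
$X_k=\mu_k$. Then $\EE[X_k\mid X_1,\dots,X_{k-1}]=\mu_k$, but $F$ equals
Markov's bound $\delta/\lambda$.
\item Let $n\ge2$. In Samuels' example with $i=1$, subtract
$\varepsilon(-1)^k$ from the mass of each point with $k$ nonzero coordinates,
for a small $\varepsilon>0$. Any $n-1$ of the variables remain independent
with means $\mu_i$, but $F=q_1-\varepsilon$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm.small}}\label{sec.small}

Let $P_u(t):=\prod_l(1+tu_l)$, so that $\sum_ju_jP_{u^{(j)}}=P_u'$. Define
\[
A_j:=\int_0^1P_{u^{(j)}}(t)\dd t.
\]
Then $\sum_ju_jA_j=P_u(1)-1\ge-1$.

For $u\in\cG$ put $y(u):=\max_lu_l>0$. If $y(u)<\delta$, put also
$Z(u):=\sum_lu_l/(1-u_l/4)$, which is at least $\delta$. For a polynomial $P$,
set
\[
I_u(P):=
\begin{cases}
\delta\int_0^{1/y(u)}P(-s)\dd s,&y(u)\ge\delta,\\[3pt]
\delta\int_0^{1/4}P(-s)\dd s+\delta P(-1/4)/Z(u),&y(u)<\delta.
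\end{cases}
\]
Let $B_j:=I_{u^{(j)}}(P_{u^{(j)}})$ if $u^{(j)}\in\cG$, and $B_j:=\infty$
otherwise.

Fix $u\in\cG$, and write $y:=y(u)$ and $M_j:=I_u(P_{u^{(j)}})$. We have
$\sum_ju_jM_j=I_u(P_u')=\delta$. In the first case this follows from
$P_u(-1/y)=0$, and in the second from $P_u'(-1/4)=Z(u)P_u(-1/4)$. By
Lemma~\ref{lem.glue}, the next two claims prove the theorem.

\begin{claim}
If $u_j<0$, then $B_j\le M_j$. If $u_j>0$, then $B_j\ge M_j$.
\end{claim}

\begin{proof}
Let $v=u^{(j)}$. If $u_j<0$, then $v\in\cG$ and $y(v)=y$, and the assertion
holds because $Z$ increases in each coordinate. Let $u_j>0$; we may assume
$v\in\cG$. If $y<\delta$, use the monotonicity of $Z$ again. If $y\ge\delta$,
it suffices to have $B_j\ge\delta\int_0^{1/y(v)}P_v(-s)\dd s$. This is an
equality when $y(v)\ge\delta$. When $y(v)<\delta$, it follows from
log-concavity, which gives $P_v(-s)\le P_v(-1/4)e^{-Z(v)(s-1/4)}$ on
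$[1/4,1/y(v)]$.
\end{proof}

\begin{claim}
If $u_j>0$, then $A_j\ge M_j$.
\end{claim}

\begin{proof}
Let $v=u^{(j)}$ and $k=\sum_lv_l^2$. Put $\rho=y-\delta$ if $y\ge\delta$, and
$\rho=u_j-\delta$ otherwise. Then $\sum_lv_l\ge-\rho$. Since $v_l\ge-1$, the
monotonicity of $\psi(x)/x^2$ gives the standard bounds (compare \cite{FGL})
\[
P_v(t)\ge e^{-\rho t-k\psi(-t)}\quad(0\le t<1),\qquad
P_v(-s)\le e^{\rho s-k\psi(s)}\quad(0\le s\le1/y).
\]
Write $w=\delta/y$.

\smallskip\noindent\emph{Case 1: $y\ge1/2$.}
Let $G(s)=e^{-k\psi(s)}\mathbf 1\{s\le1/y\}$. Since
$\psi(-s/(1+s))\le\psi(s)$ for $s\ge0$,
\[
A_j\ge\int_0^1e^{-\rho t}G\Big(\frac t{1-t}\Big)\dd t,\qquad
M_j\le\delta\int_0^\infty e^{\rho s}G(s)\dd s.
\]
The function $G$ is a mixture of indicators of intervals $[0,r]$ with
$r\le1/y$. For each such $r$,
\[
\int_0^{r/(1+r)}e^{-\rho t}\dd t\ge\frac1{1+r}\int_0^re^{-\rho t}\dd t
=\frac{e^{-\rho r}}{1+r}\int_0^re^{\rho s}\dd s.
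\]
This suffices, because $w\le1/3$ and
$\delta(1+r)e^{\rho r}\le(\delta+w)e^{1-w}\le e^{2/3}/2<1$.

\smallskip
In the other two cases we use
\[
A_j\ge e^{-(\rho+k)/2},\qquad\text{and}\qquad
A_j\ge\frac{(e-2)e^{-\rho_+/2}}{\sqrt k}\quad\text{for }k\ge1,
\]
where $\rho_+=\max\{\rho,0\}$. The first bound is Jensen's inequality, as
$\int_0^1\psi(-t)\dd t=1/2$. For the second, the inequalities of Chebyshev and
Jensen extract the factor $e^{-\rho_+/2}$. Then use
$k\psi(-t)\le\psi(-\sqrt k\,t)$ for $t<1/\sqrt k$, and
$\int_0^1(1-t)e^t\dd t=e-2$. It is therefore enough to bound $M_j$ by
$\Phi(k)$, where $\Phi$ is log-convex on $[0,\infty)$ and
\begin{equation}\label{eq.Phi}
\Phi(0)\le e^{-\rho/2},\qquad\Phi(1)\le e^{-(\rho+1)/2},\qquad
\sup_{k\ge1}\sqrt k\,\Phi(k)\le(e-2)e^{-\rho_+/2}.
\end{equation}

\smallskip\noindent\emph{Case 2: $\delta\le y<1/2$.}
Take $\Phi(k)=\delta\int_0^{1/y}e^{\rho s-k\psi(s)}\dd s$, and put
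\[
\chi(w):=w\,\frac{e^{1-w}-1}{1-w}=1-\sum_{m\ge1}\frac{m(1-w)^m}{(m+1)!}.
\]
Then $\Phi(0)=\chi(w)\le1-(1-w)/2\le e^{-\rho/2}$. For $k\ge1$ we have
$k\psi(s)\ge\psi(\sqrt k\,s)$, so
$\int_0^\infty e^{-k\psi(s)}\dd s\le2/\sqrt k$. Chebyshev's integral
inequality and $w\ge2\delta$ now give $\sqrt k\,\Phi(k)\le\chi(2\delta)$.
Since $\chi'/\chi\ge1/2$ on $(0,1]$,
\[
\chi(2\delta)e^{\rho/2}\le\chi(2\delta)e^{1/4-\delta/2}
\le\chi(1/3)e^{1/6}<0.57<e^{-1/2}<e-2.
\]
This proves \eqref{eq.Phi}.

\smallskip\noindent\emph{Case 3: $y<\delta$.}
Write $a=u_j$, so that $\rho=a-\delta<0$. We have $Z(u)\ge Z_0+k/5$, where
$Z_0=\delta+a^2/(4-a)$. Take
\[
\Phi(k)=\delta\int_0^{1/4}e^{-k\psi(s)}\dd s+\frac{\delta}{Z_0+k/5}.
\]
Then $\Phi(0)\le\delta/4+1-a^2/(4\delta)\le1-\rho/2\le e^{-\rho/2}$, and
$\Phi(1)\le1/24+5/11<e^{-1/2}$. On $[0,1/4]$ we have $\psi(s)\ge2s^2/5$, and
$\sqrt k/(\delta+k/5)$ decreases for $k\ge1$. Hence, for $k\ge1$,
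\[
\sqrt k\,\Phi(k)\le\frac16\int_0^\infty e^{-2s^2/5}\dd s+\frac5{11}
<0.69<e-2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm.large}}\label{sec.large}

Two new difficulties arise. First, the inequality must be exact on Samuels'
example, and for unequal means this requires a separate speed for each
coordinate. Second, the analogue of $A_j\ge M_j$ can fail at the largest
coordinate, and the other coordinates must make up the shortfall. The
following lemma will show that they can.

\subsection{Two integral inequalities}

Put $c_0:=1/e$, $\alpha_0:=1-1/e$, and
\[
r(\rho,V):=\frac{\int_0^1e^{\rho s-Vs^2/2}\dd s}
{\int_0^1e^{-\rho s-Vs^2/2}\dd s}.
\]
As $r(1,V)\to1$ when $V\to\infty$, we can fix an absolute constant $V_0$ such
that
\begin{equation}\label{eq.r}
r(1,V)\le\sqrt e\quad(V\ge V_0),\qquad r(1/2,V)\le\sqrt e\quad(V\ge0).
\end{equation}
The second bound follows by writing the Gaussian factor as a mixture of
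indicators of intervals $[0,s]$. Note that $\sqrt e<e-1=\alpha_0/c_0$.

\begin{lemma}\label{lem.int}
Let $a\in[0,1]$, let $h\ge0$ be a function on $[-1,\infty)$ with
$\int(1+|t|)h<\infty$, and put $f(t)=(1+at)h(t)$. Define
\begin{gather*}
E=c_0\int_{-1}^0f-\alpha_0\int_0^\infty f,\qquad
S=c_0\int_{-1}^0|t|h+\alpha_0\int_0^\infty th,\\
R=\int_{-1}^\infty\big(\min\{e^t,1\}-c_0\big)\,t\,h(t)\dd t.
\end{gather*}
\begin{enumerate}
\item[(i)] Suppose that $E\ge0$, that $f$ is log-concave on $[0,\infty)$ with
$f(0+)=1$, and that $e^{-s}f(-s)$ is nonincreasing and at most $1$ on $[0,1]$.
Then $2R\le S$.
\item[(ii)] Suppose that, for some $V\in[0,V_0]$, we have
$h(t)\ge e^{-(1+a)t-Vt^2/2}$ for $t>0$ and the reverse inequality for $t<0$.
Then $(1-a)S-2E-2aR\ge m_0$, where $m_0>0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $h\ge f$ on $[-1,0]$ and $h\le f$ on $[0,\infty)$,
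\[
S-2R\ge\int_0^1s(2e^{-s}-c_0)f(-s)\dd s-\alpha_0\int_0^\infty tf(t)\dd t.
\]
Let $m_-=\int_{-1}^0f$ and $m_+=\int_0^\infty f$. On $(0,\infty)$ the function
$f(t)-e^{-t/m_+}$ has integral zero and can change sign only from $+$ to $-$.
Together with $E\ge0$, this gives
\[
\alpha_0\int_0^\infty tf\le\alpha_0m_+^2\le\frac{m_-^2}{e(e-1)}.
\]
Write $e^{-s}f(-s)=\PP(U>s)$ a.e., for a random variable $U\in[0,1]$. Then
$m_-=\EE(e^U-1)$. By Jensen's inequality it suffices to check, for
$0<\tau\le1$, that
\[
\frac1{\tau^2}\int_0^\tau s(2-c_0e^s)\dd s
\ge\frac{(e^\tau-1)^2}{\tau^2e(e-1)}.
\]
The left side decreases in $\tau$, the right side increases, and both equal
$\alpha_0$ at $\tau=1$.

(ii) We have
\begin{multline*}
(1-a)S-2E-2aR=\alpha_0\int_0^\infty\big(2+(1-a)z\big)h(z)\dd z\\
-\int_0^1\big(2c_0-(1-a)c_0z-2aze^{-z}\big)h(-z)\dd z.
\end{multline*}
Both weights are nonnegative, since $ze^{-z}\le c_0$. So the expression is at
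least $\int_0^\infty k(az,z)e^{-Vz^2/2}\dd z$, where
\[
k(w,z):=\alpha_0(2+z-w)e^{-z-w}
+\mathbf 1\{z\le1\}\big(2we^w-c_0(2-z+w)e^{z+w}\big).
\]
Let $0\le w\le z\le1$ and $d=1-2/e$. Here
$\partial_z^2k=(z-w)(\alpha_0e^{-z-w}+c_0e^{z+w})\ge0$. The tangent line at
$z=w$ gives
\[
k(w,z)\ge2(d\cosh2w-\sinh2w+we^w)-(z-w)(\cosh2w-d\sinh2w).
\]
On $[0,1]$ the power series give
\[
\tfrac23w^4\le\cosh2w-1-2w^2\le0.77w^4,\qquad
0\le\sinh2w-2w-\tfrac43w^3\le0.3w^4,
\]
and $we^w\ge w+w^2+w^3/2+w^4/6$. As $d>0.264$, it follows that
\begin{align*}
2(d\cosh2w-\sinh2w+we^w)&\ge0.528-2w+3.05w^2-\tfrac53w^3,\\
\cosh2w-d\sinh2w&\le1-\tfrac12w+2.4w^2.
\end{align*}
Therefore
\[
k(w,z)\ge Q(w,z):=0.528-w+2.55w^2+0.72w^3-z\big(1-\tfrac12w+2.4w^2\big).
\]
The polynomial $Q$ decreases in its second argument, and
\begin{align}
\int_0^1(1-z^2)Q(az,z)\dd z
&=0.102-\tfrac{11}{60}a+0.14a^2+0.06a^3\ge0.05,\label{eq.Q1}\\
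\int_0^1Q(az,z)\dd z
&=0.028-\tfrac13a+0.25a^2+0.18a^3\ge-0.056.\label{eq.Q2}
\end{align}
Both cubics are convex on $[0,1]$, and the bounds follow from their tangents
at $a=0.5$ and $a=0.45$, respectively.

Let $k_a(z)$ equal $Q(az,z)$ on $[0,1]$, equal $2\alpha_0e^{-2z}$ on
$(1,1.55]$, and vanish beyond. Then $k_a(z)\le k(az,z)$ for all $z\ge0$. The
integral of $k_a$ over $(1,1.55]$ lies in $(0.057,0.058)$, and the average of
$z^2-1$ over that interval is below $0.651$. Chebyshev's integral inequality
gives $\int_1^{1.55}(z^2-1)k_a\le0.038$. By \eqref{eq.Q1} and \eqref{eq.Q2},
\[
\int_0^\infty k_a>0,\qquad\int_0^\infty(1-z^2)k_a>0.
\]

We deduce that $\int_0^\infty(\tau^2-z^2)_+k_a(z)\dd z>0$ for every $\tau>0$.
For $\tau\ge1$ the integral is at least $\int_0^\infty(\tau^2-z^2)k_a>0$. For
$\tau<1$ it equals $\tau^3\int_0^1(1-z^2)Q(a\tau z,\tau z)\dd z$. This is
positive by $Q(a\tau z,\tau z)\ge Q(a\tau z,z)$ and \eqref{eq.Q1} with $a\tau$
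in place of $a$.

For $V>0$ we have
$e^{-Vz^2/2}=\frac{V^2}4\int_0^\infty(s-z^2)_+e^{-Vs/2}\dd s$. Hence
$\int_0^\infty k_a(z)e^{-Vz^2/2}\dd z$ is positive for all
$(a,V)\in[0,1]\times[0,V_0]$. It is continuous on this compact set, and we
let $m_0$ be its minimum.
\end{proof}

From now on, $K:=1+m_0/4$.

\subsection{The construction}

Implied constants are absolute, and $\eta$ is small. Put $\alpha:=1-c$ and
$\Theta:=\log(1/c)$. Then
\[
\Theta=1-\delta+O(\beta)<1,\qquad\sum_jb_j=\Theta+O(\beta),\qquad
b_j\le2\beta.
\]

\begin{claim}\label{cl.speeds}
There are numbers $\gamma_j=1+O(\beta)$ such that, with
$T:=1/\max_j\gamma_jb_j$,
\[
\alpha\gamma_i\int_0^T\prod_{j\ne i}(1-\gamma_jb_jt)\dd t
=c\int_0^1\prod_{j\ne i}(1+b_js)\dd s,\qquad1\le i\le n.
\]
\end{claim}

\begin{proof}
For $\gamma\in[1/2,2]^n$, denote the two integrals by $I_i^+(\gamma)$ and
$I_i^-$. They are bounded above and below by positive absolute constants.
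Restoring the missing factor changes each of them by $O(\beta)$; for $I_i^+$,
use that the integrand is at most $e^{-t/3}$. So the ratios
$I_i^-/I_i^+(\gamma)$ agree up to factors $1+O(\beta)$.

Define $\gamma_i'=\sigma I_i^-/I_i^+(\gamma)$, with $\sigma$ chosen so that
$\sum_i\gamma_i'b_i=\sum_ib_i$. Then $\gamma_i'=1+O(\beta)$, and
$\gamma\mapsto\gamma'$ is a continuous map of the cube into itself. By
Brouwer's theorem it has a fixed point. The fundamental theorem of calculus
gives $\sum_ib_i\gamma_iI_i^+=1$ and $\sum_ib_iI_i^-=\alpha/c$. Hence
$\sigma=c/\alpha$ at the fixed point.
\end{proof}

Let $\gamma_l(t):=\gamma_l$ for $t>0$ and $\gamma_l(t):=1$ for $t\le0$. Define
\[
P(t):=\mathbf 1\{t\le T\}\prod_l\big(1+\gamma_l(t)tu_l\big).
\]
Let $P_j$ and $P_{ij}$ be the same function with the indicated factors
omitted. Set
\[
A_j:=\alpha\gamma_j\int_0^\infty P_j.
\]
This family is admissible, and $\sum_ju_jA_j=\alpha(P(T)-1)\ge c-1$.

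If $u_l\le0$ for all $l\ne j$, set $B_j:=\infty$. Otherwise, let $i$ be the
first index that maximizes $u_l$ over $l\ne j$, and let $y:=u_i$. Put
$\theta:=\gamma_i$ if $y>3/4$, and $\theta:=\min_l\gamma_l$ if $y\le3/4$. Set
\[
B_j:=c\int_{-1/y}^0P_j
+K\Big(c\int_{-1/y}^0P_{ij}-\alpha\theta\int_0^\infty P_{ij}\Big)_+.
\]
By Lemma~\ref{lem.glue}, it remains to prove that
$\sum_ju_j\min\{A_j,B_j\}\ge c$ on $\cG$.

Fix $u\in\cG$. Let $i$ be the first index at which $u$ is largest, and let
$y:=u_i>0$. For every $j\ne i$, the function $B_j$ uses this $i$, this $y$,
and the same $\theta$. Put $M_j:=c\int_{-1/y}^0P_j$. Then $B_i\ge M_i$, and
$\sum_{j=1}^nu_jM_j=c$ because $P(-1/y)=0$. From now on $j$ ranges over the
indices other than $i$. Rescale by setting
\[
a_j:=u_j/y\le1,\qquad f(t):=P_i(t/y),\qquad f_j(t):=P_{ij}(t/y),
\]
and define
\begin{gather*}
E:=c\int_{-1}^0f-\alpha\theta\int_0^\infty f,\qquad
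S_j:=c\int_{-1}^0|t|f_j+\alpha\theta\gamma_j\int_0^\infty tf_j,\\
N_j:=y(A_j-M_j).
\end{gather*}
Since $\theta\le\gamma_i$, we have $y(A_i-M_i)\ge-E$. Thus $E$ bounds the
shortfall at the largest coordinate. The relation
$f=(1+\gamma_j(t)a_jt)f_j$ gives
\begin{gather}
\varphi_j:=y\big(\min\{A_j,B_j\}-M_j\big)
=\min\big\{N_j,\ K(E+a_jS_j)_+\big\},\label{eq.phi}\\
N_j+E=(1-a_j)S_j+\alpha(\gamma_j-\theta)\int_0^\infty f_j
+\alpha\gamma_j(\gamma_i-\theta)\int_0^\infty tf_j.\label{eq.N}
\end{gather}
It suffices to prove
\begin{equation}\label{eq.goal}
\sum_ja_j\varphi_j\ge E_+.
\end{equation}
By \eqref{eq.phi},
\begin{equation}\label{eq.easy}
\text{\eqref{eq.goal} holds whenever $E\le0$ and all $N_j\ge0$.}
\end{equation}

Suppose that no $\eta$ works. Then there is a sequence of parameters and
points $u\in\cG$ that violate \eqref{eq.goal}, with $\delta\to0$ and
$\beta/\delta\to0$. In particular, $c\to c_0$. We suppress the sequence index,
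pass to subsequences freely, and discard finitely many terms when needed.

Let $x_j:=u_j+b_j\ge0$ and $x:=\sum_jx_j$. The condition $u\in\cG$ reads
$\sum_j(1-p_j)x_j\ge(1-p_i)(1-y)$. Hence
\begin{equation}\label{eq.slack}
x\ge(1-\beta)(1-y),\qquad x-\Theta(1-y)\ge(1-o(1))\,\delta x.
\end{equation}
We may assume that $x$ either stays away from zero or tends to zero. In both
cases we prove \eqref{eq.goal} along a subsequence, which is a contradiction.

\subsection{Away from the extremal configuration}

Assume that $x\ge2\kappa$ for a fixed $\kappa>0$. Put
\[
\rho^-:=-\sum_ja_j,\quad\rho^+:=-\sum_j\gamma_ja_j,\quad
\rho:=\max\{\rho^-,\rho^+\},\quad V:=\sum_ja_j^2,\quad\varepsilon:=\beta/y.
\]
Note that $a_j\ge-2\varepsilon$. By \eqref{eq.slack},
\begin{equation}\label{eq.rho}
y\rho^\pm=\Theta-x+O(\beta)(1+x),\qquad\Theta-\rho^\pm\ge\kappa\delta/y.
\end{equation}
By log-concavity, $e^{\rho^+t}f(t)$ is nonincreasing for $t\ge0$, and
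$e^{-\rho^-s}f(-s)$ is nonincreasing for $s\in[0,1]$. Let
$s_0:=y/\sqrt{\beta\delta}$, so that $\varepsilon s_0\to0$. The monotonicity
of $\psi(z)/z^2$ gives
\begin{equation}\label{eq.gauss}
\begin{aligned}
f(t)&\ge e^{-\rho t-(1+o(1))Vt^2/2}&&(0\le t\le s_0),\\
f(-s)&\le e^{\rho s-(1-o(1))Vs^2/2}&&(0\le s\le\min\{1,s_0\}).
\end{aligned}
\end{equation}
The same statements hold for each $f_j$, with the $j$th term omitted from
$\rho^\pm$ and $V$.

\begin{claim}\label{cl.bounded}
We have $\varepsilon\to0$, $s_0\to\infty$, $V\le V_0$, and
$1/2-o(1)\le\rho^\pm<1$. Moreover $E>0$, and $N_j\ge-E$ for all $j$.
\end{claim}

\begin{proof}
Let $\overline E\ge E$ be defined like $E$, but with $\theta=\min_l\gamma_l$.
For that value of $\theta$, identity \eqref{eq.N} gives $N_j\ge-\overline E$.
So $\overline E>0$ by \eqref{eq.easy}, and hence
\begin{equation}\label{eq.ratio}
\int_{-1}^0f\ge(e-1-o(1))\int_0^\infty f.
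\end{equation}

Suppose that $y\le\kappa\delta/2$ along a subsequence. Then
$\rho\le-\kappa\delta/(2y)$ by \eqref{eq.rho}, so $\rho s_0\to-\infty$. The
range $s>s_0$ contributes a fraction at most $e^{\rho s_0}=o(1)$ of
$\int_0^1f(-s)\dd s$. By \eqref{eq.gauss} and $\rho<0$, we get
$\int_{-1}^0f\le(1+o(1))\int_0^\infty f$, contradicting \eqref{eq.ratio}.
Thus $y>\kappa\delta/2$, which gives $\varepsilon\to0$ and $s_0\to\infty$.

Now \eqref{eq.gauss}, \eqref{eq.r} and \eqref{eq.ratio} force $V\le V_0$ and
$\rho>1/2$. By \eqref{eq.rho}, it follows that $x\le1-y/2+o(1)$ and
$\rho^+-\rho^-=O(\varepsilon)$. In particular,
\begin{equation}\label{eq.dom}
f,f_j\le e^{-t/3}\ \text{ on }[0,\infty),\qquad
f,f_j\le e^2\ \text{ on }[-1,0].
\end{equation}
By \eqref{eq.gauss} and \eqref{eq.dom}, all $S_j$ lie between two positive
absolute constants. By \eqref{eq.N},
\begin{equation}\label{eq.N2}
N_j+E=(1-a_j)S_j+O(\beta).
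\end{equation}
If $y\le3/4$, then $E=\overline E$ and $N_j\ge-E$. If $y>3/4$, then
$a_j\le x/y\le5/6+o(1)$, and $N_j\ge-E$ follows from \eqref{eq.N2}. Finally,
$E>0$ by \eqref{eq.easy}.
\end{proof}

We next distribute the shortfall among the coordinates. Define
\[
\Omega(t):=\frac{\min\{e^{\Theta t},1\}-c}{\Theta},\qquad
R_j:=\int_{-1}^\infty\Omega(t)\,t\,\gamma_j(t)^2f_j(t)\dd t.
\]

\begin{claim}\label{cl.parts}
We have $E\le\sum_ja_j^2R_j-\Delta$, where $\Delta/\varepsilon\to\infty$.
\end{claim}

\begin{proof}
The function $\Omega$ is continuous and nonnegative on $[-1,\infty)$, and
$\Omega(-1)=0$. Also, $\Omega'-\Theta\Omega$ equals $c$ for $t<0$ and
$-\alpha$ for $t>0$. With $\pm$ denoting the sign of $t$, we have
\[
f'=-\rho^\pm f-t\sum_j\gamma_j(t)^2a_j^2f_j
\qquad\text{on }(-1,yT)\setminus\{0\}.
\]
Integration by parts, together with $\theta=1+O(\beta)$, yields
\[
E=\sum_ja_j^2R_j-\int_{-1}^{yT}(\Theta-\rho^\pm)\,\Omega f
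+\Omega(yT)f(yT)+O(\beta).
\]
The last two terms are $O(\varepsilon)$, by \eqref{eq.dom} and
$yT\ge1/(4\varepsilon)$. By \eqref{eq.rho} and \eqref{eq.gauss}, the integral
is at least a fixed positive multiple of
$\delta/y=\varepsilon\delta/\beta$.
\end{proof}

\begin{claim}\label{cl.term}
For every $j$ we have $KS_j\ge(1+K)R_j$. If $a_j>0$, we also have
$N_j-KE\ge(1+K)a_jR_j$.
\end{claim}

\begin{proof}
Otherwise, choose a violating index $j$ in each term of a subsequence. Since
$a_j\ge-2\varepsilon$, we may assume that $a_j\to a\in[0,1]$ and that
$\rho^\pm$ and $V$ converge. By the monotonicity noted after \eqref{eq.rho}
and Helly's theorem, we may also assume that $f_j\to h$ pointwise. Then
$f\to(1+at)h$. By \eqref{eq.dom}, the numbers $E,S_j,R_j$ converge to the
quantities $E_\infty,S,R$ that Lemma~\ref{lem.int} associates with $(a,h)$.

The hypotheses of both parts of that lemma pass to the limit, by
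Claim~\ref{cl.bounded} and \eqref{eq.gauss}. We have $h\le e^{-t/2}$ on
$[0,\infty)$ and $h\le e^2$ on $[-1,0]$, so $0<S\le6$. Part (i) gives
\[
KS_j-(1+K)R_j\to KS-(1+K)R\ge\tfrac{K-1}2S>0.
\]
By \eqref{eq.N2} and part (ii), the quantity $N_j-KE-(1+K)a_jR_j$ tends to
\[
\tfrac{1+K}2\big[(1-a)S-2E_\infty-2aR\big]-\tfrac{K-1}2(1-a)S
\ge m_0-3(K-1)>0.
\]
This contradicts the choice of $j$.
\end{proof}

Put $z_j:=a_j(\varphi_j-KE)$. Then $\sum_ja_j\varphi_j=\sum_jz_j-K\rho^-E$.
Since $\rho^-<1$ and $E>0$, inequality \eqref{eq.goal} will follow from
\begin{equation}\label{eq.z}
\sum_jz_j\ge(1+K)E.
\end{equation}
Let $J:=\{j:E+a_jS_j<0\}$ and $m:=\sum_{j\in J}|a_j|$. Every $j\in J$ has
$-2\varepsilon\le a_j<0$. By \eqref{eq.phi} and Claim~\ref{cl.term},
\[
z_j\ge(1+K)a_j^2R_j\quad(j\notin J),\qquad z_j\ge K|a_j|E\quad(j\in J).
\]

If $m$ is bounded along a subsequence, then
$\sum_{j\in J}a_j^2R_j=O(\varepsilon m)=o(\Delta)$ there, and
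Claim~\ref{cl.parts} gives \eqref{eq.z}.

Otherwise $m\to\infty$. Then $J$ is nonempty, so $E=O(\varepsilon)\to0$. We
have $z_j\ge0$ whenever $a_j\le0$. If $0<a_j\le1/2$, then $N_j\ge KE$ by
\eqref{eq.N2}, so again $z_j\ge0$. At most $4V_0$ indices have $a_j>1/2$, and
each of them has $z_j\ge-(1+K)E$ because $N_j\ge-E$. Hence
\[
\sum_jz_j\ge\big(Km-4V_0(1+K)\big)E,
\]
and \eqref{eq.z} holds in this case too.

\subsection{Near the extremal configuration}

Assume that $x\to0$. Then $y\to1$ by \eqref{eq.slack}, so $\theta=\gamma_i$.
Also $\max_j|a_j|\to0$, the negative $a_j$ have sum $-1+o(1)$, and the
positive $a_j$ have sum $o(1)$. Thus $f$ and $f_j$ converge to $e^{-t}$, and
\eqref{eq.dom} holds. Uniformly in $j$, we get $E\to0$, $S_j\to1$ and
$N_j\to1$. Hence $\varphi_j=K(E+a_jS_j)_+$, and $E>0$ by \eqref{eq.easy}.
Writing $U:=\sum_j(u_j)_+^2$, we obtain
\begin{equation}\label{eq.gain}
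\sum_ja_j\varphi_j\ge K(1-o(1))U-K(1+o(1))E.
\end{equation}

\begin{claim}\label{cl.near}
We have $E\le(1/2+o(1))U$.
\end{claim}

\begin{proof}
Let $L$ be the function $P_i$ at the point where $u_j=-b_j$ for all $j\ne i$.
Put $W:=\sum_jx_j^2$ and $\xi:=(1-M\beta)x$, where $M$ is a large absolute
constant. For $0\le t\le T$ and $0\le s\le1/y$,
\[
1+\gamma_jtu_j\ge(1-\gamma_jtb_j)(1+\gamma_jtx_j),\qquad
1-su_j=(1+sb_j)\Big(1-\frac{sx_j}{1+sb_j}\Big).
\]
Use $\log(1+z)\ge z-z^2/2$ for $z\ge0$, and the reverse inequality for
$z\le0$. Since $W\to0$, we get
\begin{align*}
P_i(t)&\ge L(t)e^{\xi t}\big(1-(1+o(1))Wt^2/2\big)&&(t\ge0),\\
P_i(t)&\le L(t)e^{\xi t}\big(1-(1-o(1))Wt^2/2\big)&&(-1/y\le t\le0).
\end{align*}
Since $\alpha_0\int_0^\infty t^2e^{-t}\dd t-c_0\int_0^1s^2e^s\dd s=1$, it
follows that $E/y\le H(y,\xi)+(1/2+o(1))W$, where
\[
H(y,\xi):=c\int_{-1/y}^0L(t)e^{\xi t}\dd t
-\alpha\gamma_i\int_0^\infty L(t)e^{\xi t}\dd t.
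\]
Claim~\ref{cl.speeds} says exactly that $H(1,0)=0$.

Replacing $L(t)$ by $e^{-\Theta t}$ and $\gamma_i$ by $1$ turns $H$ into
\[
H_0(y,\xi)=\frac{e^{(\Theta(1-y)-\xi)/y}-1}{\Theta-\xi},
\]
which also vanishes at $(1,0)$. For $t\ge-2$ we have
$|L(t)-e^{-\Theta t}|=O(\beta)e^{-2t/3}$. Indeed,
$\log L(t)=-\Theta t+O(\beta(1+t^2))$ for $t\le\beta^{-1/2}$, and both
functions are at most $e^{-0.9t}$ for larger $t$. So $H-H_0$ has gradient
$O(\beta)$ on $[1/2,1]\times[0,1/2]$. By \eqref{eq.slack},
\[
H(y,\xi)\le H_0(y,\xi)+O(\beta x)\le-\delta x/2.
\]
Finally, $x_j^2\le(u_j)_+^2+2b_jx_j$, so $W\le U+4\beta x$. The term
$4\beta x$ is absorbed by $-\delta x/2$.
\end{proof}

By \eqref{eq.gain} and Claim~\ref{cl.near},
$\sum_ja_j\varphi_j\ge K(1-o(1))E\ge E$, because $K>1$. Thus \eqref{eq.goal}
holds in this case as well. This contradiction proves
Theorem~\ref{thm.large}.

\begin{thebibliography}{99}

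\bibitem{Chen}
L.~H.~Y. Chen, \emph{Poisson approximation for dependent trials},
Ann. Probab. \textbf{3} (1975), 534--545.

\bibitem{CSW}
C.~Chi, S.~Sun and Y.~Wang, \emph{A proof of the Erd\H os matching conjecture
for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative
random variables}, arXiv:2610.16203 (2026).

\bibitem{FGL}
X.~Fan, I.~Grama and Q.~Liu, \emph{Exponential inequalities for martingales
with applications}, Electron. J. Probab. \textbf{20} (2015), 1--22.

\bibitem{Feige}
U.~Feige, \emph{On sums of independent random variables with unbounded
variance and estimating the average degree in a graph},
SIAM J. Comput. \textbf{35} (2006), 964--984.

\bibitem{Fu}
W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou, \emph{Sharp
small-deviation inequalities for sums of independent nonnegative random
variables}, arXiv:2607.23980 (2026).

\bibitem{Garnett}
B.~Garnett, \emph{Small deviations of sums of independent random variables},
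arXiv:1804.01529 (2018).

\bibitem{HN}
Y.~Han and Z.~Nie, \emph{A sharp refinement of Samuels' inequality via cap
moves}, arXiv:2608.22816 (2026).

\bibitem{Ling}
Z.~Ling, \emph{On Samuels' conjecture}, arXiv:2608.18392 (2026).

\bibitem{Ming}
J.~Ming, A.~Ramdas, Y.~Shen, R.~Wang and I.~Waudby-Smith, \emph{Combining
e-values using demi-supermartingales}, arXiv:2603.10329 (2026).

\bibitem{NW}
Z.~Nie and J.~Wei, \emph{On Feige's conjecture}, arXiv:2607.24528 (2026).

\bibitem{Samuels}
S.~M. Samuels, \emph{On a Chebyshev-type inequality for sums of independent
random variables}, Ann. Math. Statist. \textbf{37} (1966), 248--259.

\bibitem{VT}
N.~Vlassis and P.~S. Thomas, \emph{An exact distribution-free test for means
of nonnegative random variables}, preprint (2026).

\end{thebibliography}

\end{document}
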